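\documentclass[english,french,12pt]{article}
\usepackage{amsmath,amssymb,babel}
\title{Nearest points and the weak amenability\\ of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cb}[1]{\|#1\|_{M_0A(G)}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newenvironment{proof}{\par\noindent{\it Proof: }}{\hfill$\Box$\par\medskip}
\begin{document}
\selectlanguage{english}
\maketitle

\begin{abstract}
Let $(G,S)$ be a Coxeter system of finite rank $n$ with length function $\ell$. For $|z|<1$ we show that $z^{\ell}$ is a completely bounded multiplier of the Fourier algebra, of norm at most $\bigl(|1-z^2|/(1-|z|^2)\bigr)^n$. The proof uses the binomial theorem and the point of a polyhedron nearest to the origin.

It follows at once that $G$ is weakly amenable with Cowling--Haagerup constant one.
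\end{abstract}
\selectlanguage{french}
\begin{abstract}
Pour un syst\`eme de Coxeter $(G,S)$ de rang fini, de fonction longueur $\ell$, nous majorons la norme compl\`etement born\'ee de $z^{\ell}$, $|z|<1$, en fonction de $z$ et du rang seulement. Il en r\'esulte une preuve \'el\'ementaire de la moyennabilit\'e faible de $G$, avec constante $1$.
\end{abstract}
\selectlanguage{english}

\section{Introduction}

Let $G$ be a discrete group and $A(G)$ its Fourier algebra. A function on $G$ is a completely bounded multiplier if it multiplies $A(G)$ into itself and the dual operator on the group von~Neumann algebra is completely bounded. These functions form a Banach algebra $M_0A(G)$. Following de~Canni\`ere, Cowling and Haagerup \cite{CanHaa,CowHaa}, one calls $G$ {\em weakly amenable} if $A(G)$ contains a net $(m_i)$ with
\[
\sup_i\cb{m_i}\le C<\infty,\qquad
\lim_i\|m_i\psi-\psi\|_{A(G)}=0\quad(\psi\in A(G)).
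\]
The infimum of the possible $C$ is the Cowling--Haagerup constant of $G$.

We handle the norm through finite matrices. For a kernel $k$ on a finite set $X$, let $\|k\|_S$ be the norm of the Schur multiplier $(a_{xy})\mapsto(k(x,y)a_{xy})$ on $B(l^2(X))$. By the theorem of Bo\.zejko and Fendler \cite{BozFen},
\begin{equation}\label{eq:bf}
\cb{\varphi}=\sup_{F\subset G\ \mathrm{finite}}
\bigl\|\bigl(\varphi(h^{-1}g)\bigr)_{g,h\in F}\bigr\|_S ,
\end{equation}
and $\varphi\in M_0A(G)$ exactly when the right hand side is finite.

Now let $(G,S)$ be a Coxeter system with $S$ finite, and let $\ell$ be its length function. Bo\.zejko, Januszkiewicz and Spatzier \cite{BJS} proved that $r^{\ell}$ is positive definite for $0<r<1$. To cut these functions down to finite support one needs bounds on $z^{\ell}$ for $z$ in the open unit disc $D$. Such bounds were obtained by Januszkiewicz \cite{Jan} and by Fendler \cite{Fen}, who shows that the Cowling--Haagerup constant of $G$ is one.

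Both authors use a torsion free subgroup of finite index to sort the walls of $G$ into finitely many families of disjoint walls. Januszkiewicz then lets $G$ act on a product of trees, where the representations of \cite{PytSzw,Szw} are available, while Fendler estimates a cocycle directly. A later route combines the finite dimensional CAT(0) cube complex of Niblo and Reeves \cite{NibRee} with the theorem of Guentner and Higson \cite{GueHig} and Mizuta \cite{Miz} on such complexes. Each of these proofs has a geometric half, which limits how walls can cross, and an analytic half, which turns this into an estimate.

We shall see that nothing need be known about how the walls cross. It suffices that they are hyperplanes in a space of dimension $\#S$. For any finite set of hyperplanes we write down a factorisation of the kernel $z^{d(x,y)}$, where $d$ counts separating hyperplanes, and read off its Schur norm. No subgroup, tree, cube complex or auxiliary representation occurs, and the resulting bound depends on the group only through its rank.

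The ingredients have a history. The kernel $z^{d}$ is the matrix of Varchenko \cite{Var}. Gao and Zhang \cite{GaoZha} diagonalised it, for arrangements without degeneracy, by row and column operations, and found powers of $1-z^2$ on the diagonal. The partition behind Lemma~\ref{lem:one} is a standard device of linear programming; see Clarkson \cite{Cla}, G\"artner and Welzl \cite{GarWel}, and Brise and G\"artner \cite{BriGar}. What we add is that this partition factorises $z^d$ through vectors of controlled length. The final passage from $z^\ell$ to an approximate identity is the usual one \cite{CanHaa,PytSzw,Fen}.

Section 2 contains the estimate for hyperplanes, section 3 applies it to the roots of a Coxeter group, and section 4 deduces weak amenability. Section 5 is a supplement, not used before, in which we also give a short proof of the uniform boundedness of the representations of \cite{Fen}.

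\section{Some geometrical tools}

Let $(H_t)_{t\in T}$ be a finite family of affine hyperplanes in the Euclidean space $\mathbb R^n$, and let $X$ be a finite set of points lying on none of them. For $x,y\in X$ let $d(x,y)$ be the number of $t$ such that $H_t$ separates $x$ from $y$. Small translations of the hyperplanes do not affect $d$. We write $H_I=\bigcap_{t\in I}H_t$, with $H_\emptyset=\mathbb R^n$, and agree that $0^0=1$.

\begin{lem}\label{lem:generic}
After arbitrarily small translations of the hyperplanes the following holds. If $I\subset T$ and $H_I\neq\emptyset$, then $\#I\le n$, and the point of least norm in $H_I$ lies on no $H_t$ with $t\notin I$.
\end{lem}
\begin{proof}
Write $H_t=\{w:\langle a_t,w\rangle=c_t\}$. If $(a_t)_{t\in I}$ is linearly independent, the point $p_I$ of least norm in $H_I$ is a linear function of $(c_t)_{t\in I}$ alone. For $t\notin I$ the equation $c_t=\langle a_t,p_I\rangle$ therefore defines a proper subspace of $\mathbb R^T$. Move $c$ off these finitely many subspaces.

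If now $H_I\ne\emptyset$, choose $I'\subset I$ maximal with $(a_t)_{t\in I'}$ independent. Then $H_{I'}=H_I$, so $p_{I'}\in H_t$ for all $t\in I$. This forces $I=I'$, and both assertions follow.
\end{proof}

We assume from now on that these translations have been made; in particular the $H_t$ are distinct. By a half-space we mean a closed half-space bounded by some $H_t$. Let $J_x$ be the set of half-spaces containing $x\in X$, and call the subsets of the various $J_x$ {\em admissible}. The members of an admissible set $R$ have distinct boundaries, and their intersection $\bigcap R$ is nonempty, closed and convex. Let $p(R)$ be its unique point of least norm, so that $p(\emptyset)=0$.

An admissible set $B$ is a {\em basis} if $p(B)$ lies on the boundary of each of its members. In that case $p(B)$ is also the point of least norm in the intersection of these boundaries. So Lemma~\ref{lem:generic} gives
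\begin{equation}\label{eq:basis}
\#B\le n,\qquad p(B)\in H_t\iff H_t\text{ bounds a member of }B.
\end{equation}
The letter $B$ will always denote a basis, and we put
\[
v(B,J)=\#\{h\in J: p(B)\notin h\}.
\]

\begin{lem}\label{lem:one}
For every admissible $J$ and every $q\in\mathbb C$:
\[
\sum_{B\subset J}(1-q)^{\#B}\,q^{v(B,J)}=1 .
\]
\end{lem}
\begin{proof}
We claim that each $R\subset J$ contains exactly one basis $B$ with $p(B)\in\bigcap R$, namely
\[
B_R=\{h\in R: p(R)\in\partial h\}.
\]
The sets $\bigcap B_R$ and $\bigcap R$ coincide near $p(R)$, and a local minimum of the norm on a convex set is global. Hence $p(B_R)=p(R)$, and $B_R$ is such a basis. Conversely, if $B\subset R$ and $p(B)\in\bigcap R$, then $p(B)=p(R)$ because $\bigcap R\subset\bigcap B$, and (\ref{eq:basis}) yields $B=B_R$.

Thus the subsets $R$ of $J$ are partitioned into the intervals
\[
B\subset R\subset\{h\in J:p(B)\in h\},
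\]
one for each basis $B\subset J$. Give $R$ the weight $(1-q)^{\#R}q^{\#(J\setminus R)}$. By the binomial theorem the total weight is $1$, and the interval belonging to $B$ has weight $(1-q)^{\#B}q^{v(B,J)}$.
\end{proof}

For $z\in D$ we abbreviate
\[
M(z)=\frac{|1-z^2|}{1-|z|^2}\;\ge\;1 .
\]

\begin{thm}\label{thm:schur}
For any finite family of affine hyperplanes in $\mathbb R^n$, any finite set $X$ of points lying on none of them, and any $z\in D$:
\[
\bigl\|\bigl(z^{d(x,y)}\bigr)_{x,y\in X}\bigr\|_S\le M(z)^n .
\]
\end{thm}
\begin{proof}
Let $x,y\in X$, let $J=J_x\cap J_y$, and let $B\subset J$ be a basis. The set $J_x\bigtriangleup J_y$ consists of the two sides of each hyperplane separating $x$ from $y$. Such a hyperplane bounds no member of $B$, so by (\ref{eq:basis}) exactly one of its two sides misses $p(B)$. Therefore
\[
v(B,J_x)+v(B,J_y)=2\,v(B,J)+d(x,y).
\]
Fix a square root $w$ of $1-z^2$ and define, on the set of all bases,
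\[
\xi_x(B)=\begin{cases}w^{\#B}\,z^{v(B,J_x)}&\text{if }B\subset J_x,\\ 0&\text{otherwise.}\end{cases}
\]
Lemma~\ref{lem:one} with $q=z^2$ gives
\[
\sum_B\xi_x(B)\,\xi_y(B)=z^{d(x,y)}\sum_{B\subset J}(1-z^2)^{\#B}z^{2v(B,J)}=z^{d(x,y)}.
\]
Since $\#B\le n$, the same lemma with $q=|z|^2$ gives
\[
\sum_B|\xi_x(B)|^2\le M(z)^n\sum_{B\subset J_x}(1-|z|^2)^{\#B}|z|^{2v(B,J_x)}=M(z)^n .
\]
By the Cauchy--Schwarz inequality, a kernel of the form $\sum_B\xi_x(B)\xi_y(B)$ has Schur norm at most $\max_x\|\xi_x\|_2^2$.
\end{proof}

\section{Coxeter groups and their roots}

Let $(G,S)$ be a Coxeter system of finite rank $n=\#S$, with identity $\e$. In its geometrical representation $G$ acts on a real vector space $E$ with basis $(\alpha_s)_{s\in S}$, and the vectors $g\alpha_s$ form the set $\Phi$ of roots. Let $\Phi^+$ be the set of roots with all coordinates non-negative. We need two textbook facts \cite[5.4 and 5.6]{Hum}:
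\begin{equation}\label{eq:roots}
\Phi=\Phi^+\,\dot\cup\,(-\Phi^+),\qquad
\ell(g)=\#\{\beta\in\Phi^+:g\beta\in-\Phi^+\}.
\end{equation}
Define $x_g\in E^*$ by letting $x_g(\alpha)$ be the sum of the coordinates of $g^{-1}\alpha$. On a root $\alpha$ this functional is positive or negative according as $g^{-1}\alpha$ is, and it is never zero. Put
\[
N_g=\{\alpha\in\Phi^+:x_g(\alpha)<0\}.
\]
The following formula is well known; compare \cite{BJS}.

\begin{prop}\label{prop:dist}
For $g,h\in G$ we have $\#(N_g\bigtriangleup N_h)=\ell(h^{-1}g)$. In particular $\#N_g=\ell(g)$.
\end{prop}
\begin{proof}
Counting each pair $\pm\alpha$ once, the left hand side is the number of roots $\alpha$ with $x_g(\alpha)>0>x_h(\alpha)$. These are the roots $g\beta$ with $\beta\in\Phi^+$ and $h^{-1}g\beta\in-\Phi^+$. Now use (\ref{eq:roots}), and note that $N_{\e}=\emptyset$.
\end{proof}

\begin{thm}\label{thm:cb}
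For all $z\in D$:\quad $\cb{z^{\ell}}\le M(z)^n$.
\end{thm}
\begin{proof}
Let $F\subset G$ be finite. In $E^*\cong\mathbb R^n$ take the points $x_g$, $g\in F$, and the finitely many hyperplanes $\{x:x(\alpha)=0\}$, $\alpha\in\bigcup_{g\in F}N_g$. By Proposition~\ref{prop:dist}, $d(x_g,x_h)=\ell(h^{-1}g)$. Apply Theorem~\ref{thm:schur} and (\ref{eq:bf}).
\end{proof}

\section{Weak amenability}

Let $\chi_k$ be the indicator function of the finite set $\{g\in G:\ell(g)=k\}$.

\begin{cor}\label{cor:sphere}
For $k\ge1$:\quad $\cb{\chi_k}\le2\,(2k+2)^n$.
\end{cor}
\begin{proof}
For $0<\rho<1$ we have, pointwise on $G$,
\[
\chi_k=\frac{\rho^{-k}}{2\pi}\int_0^{2\pi}(\rho e^{it})^{\ell}\,e^{-ikt}\,dt .
\]
Taking Schur norms on finite subsets, Theorem~\ref{thm:cb} bounds the norm of $\chi_k$ by $\rho^{-k}\bigl(2/(1-\rho^2)\bigr)^n$. Choose $\rho^2=k/(k+1)$, so that $\rho^{-k}=(1+1/k)^{k/2}<2$.
\end{proof}

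\begin{thm}\label{thm:main}
Every Coxeter group of finite rank is weakly amenable, and its Cowling--Haagerup constant equals $1$.
\end{thm}
\begin{proof}
For $j\ge2$ let $r_j=1-1/j$. By Corollary~\ref{cor:sphere} there is $K_j\ge j$ with $\sum_{k>K_j}r_j^k\cb{\chi_k}\le1/j$. Since $M(r_j)=1$, Theorem~\ref{thm:cb} gives $\cb{r_j^\ell}\le1$. Hence the finitely supported functions
\[
m_j=\frac{j}{j+1}\sum_{k\le K_j}r_j^k\chi_k
=\frac{j}{j+1}\Bigl(r_j^{\ell}-\sum_{k>K_j}r_j^k\chi_k\Bigr)
\]
satisfy $\cb{m_j}\le1$. They tend to $1$ pointwise, so $\|m_j\psi-\psi\|_{A(G)}\to0$ for finitely supported $\psi$. Such $\psi$ are dense in $A(G)$ and the $m_j$ act as contractions, so the same holds for all $\psi\in A(G)$. No smaller constant is possible, because $\cb{m}\ge|m(\e)|$.
\end{proof}

\section{The series of representations}

Fendler \cite[Theorem 4]{Fen} also realises $z^\ell$ as a coefficient of a uniformly bounded representation. We have not needed this, but it too has a short proof. The representation is his, and so is the decomposition into chains, which rests on a lemma he takes from \cite{Jan,Mil}. We replace his analysis of kernels by a comparison of two Poisson kernels.

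For $0<r<1$ and $A\subset\Phi^+$, the kernel $r^{\#((N_u\bigtriangleup N_v)\setminus A)}$ on $G$ is positive definite. Indeed, on a finite subset of $G$ it is a finite product of pull-backs of the matrix $\left(\begin{smallmatrix}1&r\\ r&1\end{smallmatrix}\right)$. Let $\mathcal H_r$ be the Hilbert space obtained by separating and completing the finitely supported functions on $G$ for
\[
\langle f,f'\rangle_r=\sum_{u,v\in G}r^{\ell(v^{-1}u)}f(u)\overline{f'(v)} .
\]
For $z=\theta r$ with $|\theta|=1$, the formula
\[
\pi_z(g)\delta_u=\theta^{\ell(gu)-\ell(u)}\delta_{gu}
\]
defines a representation on finitely supported functions, and $\langle\pi_z(g)\delta_{\e},\delta_{\e}\rangle_r=z^{\ell(g)}$. For $z=0$ one takes the regular representation.

We use two further standard facts. First, each root $\alpha$ has a reflection $t_\alpha\in G$. It is an involution with $t_\alpha y-y\in\mathbb R\alpha$ for $y\in E$, it satisfies $t_{g\alpha}=gt_\alpha g^{-1}$, and distinct positive roots have distinct reflections \cite[5.7]{Hum}. Second, $G$ acts faithfully on $E$ by (\ref{eq:roots}), so Selberg's lemma \cite{Alp} provides a torsion free normal subgroup $\Gamma$ of finite index $\Lambda$. Partition $\Phi^+$ into $\Phi_1,\dots,\Phi_\Lambda$ according to the coset $t_\alpha\Gamma$.

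\begin{lem}\label{lem:chain}
For fixed $g\in G$ and $j\le\Lambda$, the sets $N_u\cap N_g\cap\Phi_j$, $u\in G$, are totally ordered by inclusion.
\end{lem}
\begin{proof}
Otherwise there are $u,v\in G$ and $\alpha,\beta\in N_g\cap\Phi_j$ with $\alpha\in N_u\setminus N_v$ and $\beta\in N_v\setminus N_u$. The functionals $x_{\e},x_u,x_v,x_g$ then take all four possible pairs of signs on $(\alpha,\beta)$, so some convex combination $x$ of them vanishes at both $\alpha$ and $\beta$. As $x$ is positive on $\Phi^+\setminus(N_u\cup N_v\cup N_g)$, it vanishes on only finitely many roots.

The element $\gamma=t_\alpha t_\beta$ fixes $x$ and hence permutes these roots. So $\gamma^k\alpha=\alpha$ for some $k\ge1$, and $\gamma^k=t_\alpha\gamma^kt_\alpha=\gamma^{-k}$. But $\gamma\in\Gamma\setminus\{\e\}$ has infinite order.
\end{proof}

\begin{thm}\label{thm:ub}
For $0<r=|z|<1$ the representation $\pi_z$ extends to $\mathcal H_r$, and
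\[
\sup_{g\in G}\|\pi_z(g)\|\le\Bigl(1+\frac{|\arg z^2|}{|\log r|}\Bigr)^{\Lambda}.
\]
\end{thm}
\begin{proof}
Fix $g$, and put $\omega=\arg z^2\in[-\pi,\pi]$ and $b_j(u)=\#(N_u\cap N_g\cap\Phi_j)$. By Proposition~\ref{prop:dist},
\[
\ell(u)-\ell(g^{-1}u)=2\sum_jb_j(u)-\ell(g).
\]
Thus, up to a scalar of modulus one, $\pi_z(g)$ is the isometric translation by $g$ followed by multiplication by the $\Lambda$ functions $e^{i\omega b_j}$. We estimate one of these factors, writing $b=b_j$ and $A=N_g\cap\Phi_j$. Lemma~\ref{lem:chain} shows that
\[
\ell(v^{-1}u)=|b(u)-b(v)|+d'(u,v),\qquad d'(u,v)=\#((N_u\bigtriangleup N_v)\setminus A).
\]
For finitely supported $f$ the function
\[
Q(t)=\sum_{u,v}r^{d'(u,v)}e^{it(b(u)-b(v))}f(u)\overline{f(v)}
\]
is non-negative. The Poisson kernel $P(t)=(1-r^2)/|1-re^{it}|^2$ has Fourier coefficients $r^{|k|}$, whence
\[
\|e^{i\omega b}f\|_r^2=\frac1{2\pi}\int_0^{2\pi}P(t-\omega)Q(t)\,dt,\qquad
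\|f\|_r^2=\frac1{2\pi}\int_0^{2\pi}P(t)Q(t)\,dt .
\]
It remains to observe that
\[
\Bigl(\frac{P(t-\omega)}{P(t)}\Bigr)^{1/2}
=\frac{|1-re^{it}|}{|1-re^{i(t-\omega)}|}
\le1+\frac{r|\omega|}{1-r}\le1+\frac{|\omega|}{|\log r|}.
\]
\end{proof}

\begin{rem}\rm
By convexity in $|\arg z^2|\in[0,\pi]$, Theorem~\ref{thm:ub} implies the bound
\[
\sup_{g\in G}\|\pi_z(g)\|\le1+\frac{2|\arg z^2|}{\kappa|\log r|}
\]
of \cite[Theorem 4]{Fen}, with $\kappa>0$ depending on $(G,S)$ and $r$. That theorem states that $\kappa$ is independent of $r$. However, the constant supplied by Proposition~1 of \cite{Fen} does depend on $r$, and this cannot be avoided.

To see this, let $G_0=\mathbb Z_2*\mathbb Z_2*\mathbb Z_2$, whose Cayley graph is the tree of degree three. By \cite[Theorem 0.2]{HSS}, the norm of $z^\ell$ in $M_0A(G_0)$ is $\frac12\|(I-\tau/2)^{-1}H\|_1$, where $H=((1-z^2)z^{i+j})_{i,j\ge0}$ and $\tau$ is an isometry of the trace class. As $\|H\|_1=M(z)$, this norm is at least $M(z)/3$. Taking tensor products, $\cb{z^\ell}\ge M(z)^3/27$ for the Coxeter group $G=G_0^3$.

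Any representation $\pi$ with $\langle\pi(g)\xi,\xi\rangle=z^{\ell(g)}$ satisfies $\cb{z^\ell}\le\sup_g\|\pi(g)\|^2$. At $z=ir$ its uniform bound is therefore at least a constant times $(1-r)^{-3/2}$, which is not $O(1/|\log r|)$ as $r\to1$. The same example shows that the polynomial in Corollary~\ref{cor:sphere} cannot in general be taken linear in $k$, as it is in \cite[Proposition 3]{Fen}.
\end{rem}

\end{document}
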